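\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\SU}{SU}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\A}{\mathscr{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\parah}{\mathcal{P}}
\newcommand{\kalg}{k_{\mathrm{alg}}}
\newcommand{\Kun}{K_{\mathrm{un}}}
\newcommand{\Aun}{\A_{\mathrm{un}}}
\newcommand{\Hq}{\overline{H}}

\newtheorem*{theorem}{Theorem}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}

\swapnumbers
\newtheorem{stmt}{}[subsection]

\begin{document}

\begin{abstract}
  Let $H$ be a connected linear algebraic group over a perfect field
  $k$, with unipotent radical $R$. Suppose that no weight of a maximal
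  torus on $\Lie(R)$ is an integral combination of roots of $H/R$. We
  show that one obtains a Levi factor of $H$ by lifting the
  scheme-theoretic center of $H/R$ to a maximal torus and taking its
  connected centralizer, and that $R(k)$ permutes the Levi factors
  simply transitively.

  The hypothesis holds for the special fiber of a parahoric group
  scheme whose generic fiber splits over an unramified extension. This
  gives a short proof, free of cohomology, of McNinch's theorem on the
  existence and conjugacy of Levi factors of such special fibers. The
  proof gives conjugacy over $k$ itself.
\end{abstract}

\title[Levi factors as centralizers]{Levi factors and the center of
  the reductive quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Linear groups}
Let $H$ be a connected linear algebraic group over a perfect field
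$k$, and let $R$ be its unipotent radical. A \emph{Levi factor} of $H$
is a closed subgroup which maps isomorphically onto the reductive
quotient $\Hq = H/R$. In positive characteristic both the existence
and the conjugacy of Levi factors can fail. Sufficient conditions for
existence were given by Humphreys \cite{Hu}, and cohomological
criteria for existence and conjugacy by McNinch \cite{Mc10}.

The criterion used here comes from asking what a Levi factor $L$
containing a given maximal torus $T$ could be. The center of $L$ must
be the subgroup scheme $Z \subset T$ which lifts the center of $\Hq$.
Hence $L$ lies in the connected centralizer $C_H(Z)^0$. This
centralizer is smooth, even when $Z$ is not, so its size can be read
from its Lie algebra. If $Z$ fixes no non-zero vector of $\Lie(R)$, we
show in \S\ref{criteria} that $C_H(Z)^0$ is itself a Levi factor. It
is then the only one containing $T$, and conjugacy of Levi factors
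follows from conjugacy of maximal tori.

The model is the classical treatment of parabolic subgroups, and more
generally of groups whose Levi factors are the centralizers of the
maximal tori of the radical; see \cite[11.23, 14.19, 20.5]{Bo}. We use
the whole center of $\Hq$, as a group scheme, in place of its maximal
torus.

\subsection{Parahoric group schemes}
Let $\A$ be a Henselian discrete valuation ring with fraction field
$K$ and perfect residue field $k$, and let $G$ be a connected
reductive $K$-group. The parahoric group schemes of $G$, constructed
by Bruhat and Tits \cite{BT}, are smooth affine $\A$-models of $G$
with connected fibers. Our aim is a simple proof of the following
result, which is \cite[Theorem A]{Mc10} with a sharper conclusion in
(ii). The characteristic of $k$ is arbitrary.

\begin{theoreml}
  \label{main}
  Let $\parah$ be a parahoric group scheme of $G$, and let $R$ be the
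  unipotent radical of its special fiber $\parah_{/k}$.
  \begin{enumerate}[(i)]
  \item Suppose that $G$ is $K$-split. Then each maximal split torus
    of $\parah_{/k}$ lies in exactly one Levi factor, and the Levi
    factors form a single $\parah(k)$-conjugacy class.
  \item Suppose that $G$ becomes split over an unramified extension of
    $K$. Then $\parah_{/k}$ has a Levi factor. Each maximal torus lies
    in exactly one Levi factor, and any two Levi factors are conjugate
    by a unique element of $R(k)$. In particular, they are
    geometrically conjugate.
  \end{enumerate}
\end{theoreml}

The criterion applies for the following reason. Over an algebraic
closure of $k$, the group $\parah_{/k}$ is described by a point $x$ of
an apartment. The roots of its reductive quotient are the roots $a$ of
$G$ with $a(x) \in \Z$, and the weights on $\Lie(R)$ are the roots
with $a(x) \notin \Z$. A root of the second kind is never an integral
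combination of roots of the first kind.

The proof in \cite{Mc10} filters $R$ by linear representations, lifts
a Borel subgroup of the reductive quotient, and extends the lift one
layer at a time by means of Hochschild cohomology and Kempf's
vanishing theorem. Two later approaches to existence are closer to
ours. McNinch \cite{Mc20} constructs, for complete $\A$, a reductive
$\A$-subgroup scheme of $\parah$ whose special fiber is a Levi factor,
and whose generic fiber is geometrically the connected centralizer of
a homomorphism $\mu_n \to G$. Ziegler \cite[Theorem 3.66 and
\S4.4]{Zi}, as an application of his theory of normed fiber functors,
describes the special fiber as the semidirect product of a split
unipotent group and the centralizer of a diagonalizable group. The
idea of finding the Levi factor as such a centralizer thus belongs to
these authors. Also, Balaji and Pandey \cite[\S2]{BP} take the theorem
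of \cite{Mc20} as input and extend it to other Bruhat--Tits group
schemes, by centralizing the center of one reductive group inside a
larger one.

Those three papers also lift the Levi factor to $\A$, which we do not
do. What we add is that Theorem \ref{main} can be proved inside the
special fiber, by a tangent space computation. Because $Z$ depends
only on $H$ and $T$, its centralizer is defined over $k$ from the
outset, and uniqueness comes together with existence. We need no
filtration of $R$, no cohomology, no construction or descent of a
subgroup scheme over $\A$, and no Tannakian formalism. From
Bruhat--Tits theory we use only the defining properties of $\parah$,
recalled in \ref{construction} and \ref{descent}. No result of the
papers just discussed enters the proof.

\subsection{Terminology}
A linear algebraic group over $k$ is a smooth affine $k$-group scheme.
Subgroups are closed and defined over $k$. Kernels, intersections,
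centers and centralizers are scheme-theoretic. We write $\kalg$ for an
algebraic closure of $k$. A \emph{maximal torus} is a $k$-torus which
is maximal over $\kalg$.

Throughout \S\ref{preliminaries} and \S\ref{criteria}, $k$ is perfect
and $H$ is a connected linear algebraic group over $k$. Its unipotent
radical $R$ is then defined over $k$, and we write
$\pi:H \to \Hq = H/R$ for the quotient mapping. A subgroup $L$ is a
Levi factor when $\pi_{\mid L}:L \to \Hq$ is an isomorphism of group
schemes; equivalently, when multiplication $L \ltimes R \to H$ is an
isomorphism.

\section{Some preliminaries}
\label{preliminaries}

This section lists the standard facts that we use.

\subsection{Centralizers}

\begin{stmt}
  \label{centralizer}
  Let $D$ be a subgroup scheme, not necessarily smooth, of a torus of
  $H$.
  \begin{enumerate}[(a)]
  \item The functor $V \mapsto V^D$ on $D$-modules is exact.
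  \item The centralizer $C_H(D)$ is smooth, and
    $\Lie C_H(D) = \Lie(H)^D$.
  \item If $D$ is a torus, then $C_H(D)$ is connected.
  \end{enumerate}
\end{stmt}

\begin{proof}
  See \cite[I.2.11]{Ja} for (a), \cite[Prop.~A.8.10]{CGP} for (b), and
  \cite[11.12]{Bo} for (c).
\end{proof}

\begin{stmt}
  \label{self-centralizing}
  If $S \subset T$ are tori of $H$ with $\Lie(H)^S = \Lie(T)$, then
  $C_H(S) = T$. In particular, $T$ is a maximal torus.
\end{stmt}

\begin{proof}
  By \ref{centralizer}, $C_H(S)$ is a smooth connected group which
  contains $T$ and has the same dimension.
\end{proof}

\subsection{Maximal tori}

\begin{stmt}
  \label{tori}
  \begin{enumerate}[(a)]
  \item $H$ has a maximal torus, and any two are conjugate by
    $H(\kalg)$.
  \item Any two maximal split tori of $H$ are conjugate by $H(k)$.
  \item If $T$ is a maximal torus of $H$, then $T \cap R = 1$ and
    $\pi$ maps $T$ isomorphically onto a maximal torus of $\Hq$.
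  \end{enumerate}
\end{stmt}

\begin{proof}
  See \cite[18.2, 11.3]{Bo} for (a) and \cite[Theorem C.2.3]{CGP} for
  (b). In (c), $T \cap R$ is both unipotent and of multiplicative
  type, hence trivial; for the rest see \cite[11.14]{Bo}.
\end{proof}

We use (c) to identify $T$ with $\pi(T)$.

\subsection{Recollections: reductive groups}

\begin{stmt}
  \label{reductive}
  Let $k = \kalg$, let $T$ be a maximal torus of the reductive group
  $\Hq$, and let $Q \subset X^*(T)$ be the subgroup generated by the
  roots.
  \begin{enumerate}[(a)]
  \item $\Lie(\Hq)^T = \Lie(T)$, and the center of $\Hq$ is the
    subgroup scheme of $T$ with character group $X^*(T)/Q$.
  \item If $a$ is a root, so is $-a$. The root subgroup $U_a$ is the
    only smooth connected subgroup normalized by $T$ with Lie algebra
    $\Lie(\Hq)_a$. The groups $U_a$ and $U_{-a}$ do not commute.
  \end{enumerate}
\end{stmt}

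\begin{proof}
  See \cite[II.1.1--II.1.6]{Ja} and \cite[13.18]{Bo}.
\end{proof}

\section{A criterion for existence and conjugacy of Levi factors}
\label{criteria}

\subsection{Condition \textbf{(Z)}}
Consider the following condition on $H$.
\begin{itemize}
\item[\textbf{(Z)}] Over $\kalg$, no weight of a maximal torus $T$ on
  $\Lie(R)$ lies in the subgroup $Q \subset X^*(T)$ generated by the
  roots of $\Hq$.
\end{itemize}
By \ref{tori}(a), the choice of $T$ does not matter. For a maximal
torus $T$ of $H$, put
\begin{equation*}
  Z_T = T \cap \pi^{-1}(\text{center of } \Hq).
\end{equation*}

\begin{stmt}
  \label{tangent}
  Suppose that $k = \kalg$ and that \textbf{(Z)} holds. Let $T$ be a
  maximal torus of $H$. Then $d\pi$ maps $\Lie(H)^{Z_T}$
  isomorphically onto $\Lie(\Hq)$, and $C_H(T) = T$.
\end{stmt}

\begin{proof}
  By \ref{reductive}(a), a character of $T$ is trivial on $Z_T$
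  exactly when it lies in $Q$. Thus $\Lie(R)^{Z_T} = 0$, while $Z_T$
  acts trivially on $\Lie(\Hq)$. The first assertion follows on taking
  $Z_T$-fixed points in the exact sequence
  \begin{equation*}
    0 \to \Lie(R) \to \Lie(H) \to \Lie(\Hq) \to 0.
  \end{equation*}
  Taking $T$-fixed points instead gives $\Lie(H)^T = \Lie(T)$, so
  $C_H(T) = T$ by \ref{self-centralizing}.
\end{proof}

\subsection{The Levi factor containing a maximal torus}
\label{existence}

\begin{theorem}
  Suppose that \textbf{(Z)} holds, and let $T$ be a maximal torus of
  $H$. Then $M = C_H(Z_T)^0$ is the unique Levi factor of $H$
  containing $T$.
\end{theorem}

\begin{proof}
  The group $M$ is defined over $k$, it contains $T$, and its
  formation commutes with field extension. So we may suppose that
  $k = \kalg$.

  By \ref{centralizer}(b) and \ref{tangent}, $M$ is smooth and
  $\pi_{\mid M}$ induces an isomorphism on Lie algebras. Therefore
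  $\pi_{\mid M}$ is surjective, and its kernel $N = M \cap R$ is
  finite and \'etale. The connected group $T$ normalizes $N$, hence
  centralizes it. Thus
  \begin{equation*}
    N \subset C_H(T) \cap R = T \cap R = 1,
  \end{equation*}
  and $M$ is a Levi factor.

  Let $L$ be any Levi factor containing $T$. The isomorphism
  $\pi_{\mid L}$ carries $Z_T$ to the center of $\Hq$, so $Z_T$ is
  central in $L$. As $L$ is connected, $L \subset M$. Both groups map
  isomorphically onto $\Hq$, so $L = M$.
\end{proof}

\subsection{Conjugacy of Levi factors}
\label{conjugacy}

\begin{theorem}
  Suppose that \textbf{(Z)} holds. Then any two Levi factors $L,L'$ of
  $H$ are conjugate by a unique element of $R(k)$.
\end{theorem}

\begin{proof}
  First let $k = \kalg$. Choose maximal tori $T \subset L$ and
  $T' \subset L'$. They are maximal in $H$ by \ref{tori}(c), so
  $hTh^{-1} = T'$ for some $h \in H(k)$. Theorem \ref{existence} gives
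  $hLh^{-1} = L'$. Writing $h = rl$ with $r \in R(k)$ and
  $l \in L(k)$, we get $rLr^{-1} = L'$.

  If $u \in R(k)$ normalizes $L$, then $utu^{-1}t^{-1}$ lies in
  $L \cap R = 1$ for every $t \in T(k)$. Hence $u$ lies in
  $C_H(T) \cap R = T \cap R = 1$. This shows that $r$ is unique.

  For general $k$, the unique $r \in R(\kalg)$ conjugating $L$ to $L'$
  is fixed by $\Gal(\kalg/k)$. Since $k$ is perfect, $r \in R(k)$.
\end{proof}

\section{Parahoric group schemes}

Let $\A$, $K$, $k$ and $G$ be as in the introduction, and let $\varpi$
be a uniformizer of $\A$.

\subsection{Parahoric group schemes of a split group}
\label{split}
Suppose that $G$ is $K$-split. Let $\TT$ be a split $\A$-torus whose
generic fiber is a maximal torus of $G$, and let
$\Phi \subset X^*(\TT)$ be the root system of $G$; it is reduced.
Choose a Chevalley system $(\chi_a:\Ga \to G)_{a \in \Phi}$. It
identifies the apartment of $\TT_{/K}$ with $X_*(\TT) \otimes \R$. For
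a point $x$ of this apartment and $a \in \Phi$, put
$n_a = \lceil -a(x) \rceil$. The construction of Bruhat and Tits
\cite[3.8.1, 3.8.3, \S4.6, 4.6.26]{BT} reads as follows.

\begin{stmt}
  \label{construction}
  Each parahoric group scheme $\parah$ of $G$ has the following
  properties, for a suitable choice of $\TT$ and $x$.
  \begin{enumerate}[(a)]
  \item The inclusion $\TT_{/K} \subset G$ extends to a closed
    immersion $\TT \to \parah$.
  \item For $a \in \Phi$, the homomorphism
    $s \mapsto \chi_a(\varpi^{n_a}s)$ extends to a closed immersion
    $y_a:\mathbf{G}_{a/\A} \to \parah$.
  \item For a choice of positive roots, multiplication gives an open
    immersion
    \begin{equation*}
      \prod_{a<0} y_a(\mathbf{G}_{a/\A}) \times \TT \times
      \prod_{a>0} y_a(\mathbf{G}_{a/\A}) \to \parah.
    \end{equation*}
  \end{enumerate}
\end{stmt}

Write $H = \parah_{/k}$ and $T = \TT_{/k}$, and let $V_a \subset H$ be
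the special fiber of the image of $y_a$. Then $V_a \simeq \Ga$, and
$T$ acts on $V_a$ by conjugation through the character $a$. By (c),
\begin{equation*}
  \Lie(H) = \Lie(T) \oplus \bigoplus_{a \in \Phi} \Lie(V_a).
\end{equation*}
Together with \ref{self-centralizing}, this shows:

\begin{stmt}
  \label{weights}
  The split torus $T$ is a maximal torus of $H$, and
  $\Lie(H)^T = \Lie(T)$. The non-zero weights of $T$ on $\Lie(H)$ are
  the elements of $\Phi$, each with multiplicity one.
\end{stmt}

\subsection{Condition \textbf{(Z)} for the special fiber in the split case}
Keep the notation of \S\ref{split}, and suppose that $k = \kalg$. By
\ref{weights}, the roots of $\Hq$ lie in $\Phi$. Their description is
well known \cite[4.6.12]{BT}; we include the rank one computation
which gives it.

\begin{stmt}
  \label{roots}
  An element $a \in \Phi$ is a root of $\Hq$ if and only if
  $a(x) \in \Z$.
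\end{stmt}

\begin{proof}
  Put $e = n_a + n_{-a}$. Thus $e = 0$ if $a(x) \in \Z$, and $e = 1$
  otherwise. In $\SL_2$ one has, whenever $d = 1+uv$ is invertible,
  \begin{equation*}
    \begin{pmatrix} 1 & u \\ 0 & 1 \end{pmatrix}
    \begin{pmatrix} 1 & 0 \\ v & 1 \end{pmatrix}
    =
    \begin{pmatrix} 1 & 0 \\ v/d & 1 \end{pmatrix}
    \begin{pmatrix} d & 0 \\ 0 & 1/d \end{pmatrix}
    \begin{pmatrix} 1 & u/d \\ 0 & 1 \end{pmatrix}.
  \end{equation*}
  Apply the homomorphism $\SL_2 \to G$ attached to $a$ by the
  Chevalley system, with $u = \varpi^{n_a}s$ and
  $v = \varpi^{n_{-a}}t$. After changing the sign of the parameter of
  $y_{-a}$ if necessary, we get the identity
  \begin{equation*}
    (*) \qquad
    y_a(s)\,y_{-a}(t) = y_{-a}(t/d)\,a^\vee(d)\,y_a(s/d),
    \qquad d = 1 + \varpi^e st,
  \end{equation*}
  in $\parah(\A) \subset G(K)$, for all $s,t \in \A$ such that $d$ is
  a unit. We now reduce it modulo $\varpi$.

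  Suppose that $e = 1$. Then $d$ reduces to $1$, so $V_a$ and $V_{-a}$
  commute. If $a$ were a root of $\Hq$, then $d\pi$ would map the
  lines $\Lie(H)_{\pm a} = \Lie(V_{\pm a})$ onto the root spaces
  $\Lie(\Hq)_{\pm a}$. By \ref{reductive}(b), the groups
  $\pi(V_{\pm a})$ would be the root subgroups $U_{\pm a}$, which do
  not commute. So $a$ is not a root of $\Hq$.

  Suppose that $e = 0$, and assume that $a$ is not a root of $\Hq$.
  Since $\Phi$ is reduced, no root of $\Hq$ is proportional to $a$.
  If $S$ is the maximal subtorus of $\ker a \subset T$, we thus have
  $\Lie(\Hq)^S = \Lie(T)$, and so $C_{\Hq}(S) = T$ by
  \ref{self-centralizing}. The unipotent groups $\pi(V_{\pm a})$
  centralize $S$, so they are trivial. Now $(*)$, with $s = 1$ and
  $t = d-1$, gives $\pi(a^\vee(d)) = 1$ for every $d \in k^\times$.
  This is impossible, because $\pi$ is injective on $T$ and
  $a^\vee \ne 0$.
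\end{proof}

\begin{stmt}
  \label{condition-holds}
  The special fiber $H$ satisfies condition \textbf{(Z)}.
\end{stmt}

\begin{proof}
  By \ref{weights} and \ref{roots}, the weights of $T$ on $\Lie(R)$
  are the $a \in \Phi$ with $a(x) \notin \Z$. By \ref{roots}, every
  element of $Q$ takes an integer value at $x$.
\end{proof}

\subsection{Levi factors of the special fiber}
Let $\Kun$ be a maximal unramified extension of $K$. Its valuation
ring $\Aun$ is a Henselian discrete valuation ring with residue field
$\kalg$. In general, parahoric group schemes are defined by \'etale
descent from $\Aun$ \cite[\S5.1, \S5.2]{BT}, so that:

\begin{stmt}
  \label{descent}
  If $\parah$ is a parahoric group scheme of $G$, then
  $\parah \otimes_\A \Aun$ is a parahoric group scheme of
  $G_{/\Kun}$.
\end{stmt}

\begin{proof}[Proof of Theorem \ref{main}]
  Put $H = \parah_{/k}$. Under either hypothesis $G_{/\Kun}$ is split,
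  and by \ref{descent} the group $H_{/\kalg}$ is the special fiber of
  one of its parahoric group schemes. So \ref{condition-holds} shows
  that $H$ satisfies \textbf{(Z)}. Since $H$ has a maximal torus by
  \ref{tori}(a), Theorems \ref{existence} and \ref{conjugacy} give
  (ii).

  If $G$ is $K$-split, then $H$ has a split maximal torus by
  \ref{weights}. By \ref{tori}(b), every maximal split torus of $H$ is
  therefore a maximal torus. As $R(k) \subset \parah(k)$, (i) follows
  from (ii).
\end{proof}

\section{Examples}

\subsection{An infinitesimal center}
Let $G$ be split of type $G_2$, with short simple root $\alpha$ and
long simple root $\beta$. Define $x$ by $\alpha(x) = 1/3$ and
$\beta(x) = 0$. By \ref{roots}, the roots of $\Hq$ are the six long
roots, and the weights on $\Lie(R)$ are the six short roots. Here
$X^*(T) = \Z\alpha + \Z\beta$ and $Q = 3\Z\alpha + \Z\beta$, so
$Z_T \simeq \mu_3$. In characteristic $3$ the group $Z_T(\kalg)$ is
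trivial, and its centralizer is the whole $14$-dimensional group $H$.
The connected centralizer of the group scheme $Z_T$ is the
$8$-dimensional Levi factor. Thus the scheme structure on the center
is essential.

\subsection{Ramified unitary groups}
Let $k$ be algebraically closed of characteristic $p > 2$, and let
$n \ge 2$. In \cite[\S7.2]{Mc10} one finds a parahoric group scheme of
a ramified group $\SU_{2n}$ for which $\Hq = \SP_{2n}$, and for which
$R$ is the space of self-adjoint endomorphisms of trace zero of the
natural module. The center of $\Hq$ acts trivially on $R$, so
\textbf{(Z)} fails. It is shown there that non-conjugate Levi factors
exist when $p$ divides $n$. Hence the hypotheses of Theorem
\ref{conjugacy} and of Theorem \ref{main}(ii) cannot simply be
dropped. For the existence of a Levi factor over $\kalg$ when $G$
splits over a tamely ramified extension, see \cite{Mc14}.

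\end{document}
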